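\documentclass[10pt]{amsart}
\title{Miraculous Duality and the Kostant Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{euscript}
\usepackage{amssymb}
\usepackage{tikz-cd}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
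\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rhov}{\check{\rho}}
\newcommand{\LG}{\check{G}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Bunt}{\widetilde{\mathrm{Bun}}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\DMod}{\mathrm{D}}
\newcommand{\Whit}{\mathrm{Whit}}
\newcommand{\Poinc}{\mathrm{Poinc}}
\newcommand{\coeff}{\mathrm{coeff}}
\newcommand{\PsId}{\mathrm{PsId}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Hitch}{\mathrm{Hitch}}
\newcommand{\Sing}{\mathrm{SS}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Four}{\mathrm{Four}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
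\newcommand{\shimes}{\overset{!}{\otimes}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
We give a short proof of K.~Lin's theorem that miraculous duality on $\Bun_G$ carries the dual of the Whittaker coefficient functor to the functor of Poincar\'e series. The two sides turn out to be the cohomology, with and without compact supports, of a single sheaf on the Hitchin base. This sheaf is the microlocalization of the kernel of miraculous duality along the Kostant slice, and it is supported at the origin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the theorem}

\subsubsection{} Throughout, $k$ is an algebraically closed field of characteristic zero, $X$ is a connected smooth projective curve over $k$ of any genus, and $G$ is a pinned connected reductive group with Borel subgroup $B = TN$. Let $\omega$ be the canonical bundle of $X$. A choice of square root gives the $T$-bundle $P_0 = 2\rhov(\omega^{1/2})$. The induced $B$- and $G$-bundles are also called $P_0$.

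\subsubsection{Miraculous duality} Let $\Delta$ be the diagonal of $\Bun_G$, and put
\[
\KK = \Delta_!\, k_{\Bun_G} \in \DMod(\Bun_G \times \Bun_G) \simeq \DMod(\Bun_G) \otimes \DMod(\Bun_G).
\]
Miraculous duality is the functor
\[
\PsId_! : \DMod(\Bun_G)^\vee \to \DMod(\Bun_G), \qquad \lambda \mapsto (\lambda \otimes \id)(\KK).
\]
It is an equivalence by \cite{Ga}, although we will not use this.

\subsubsection{Poincar\'e series} Let $\Bun_N$ be the fiber of $\Bun_B \to \Bun_T$ over $P_0$. There are maps
\[
\AA^1 \overset{\psi}{\longleftarrow} \Bun_N \overset{\pi}{\longrightarrow} \Bun_G,
\]
where $\psi$ adds up the classes in $H^1(X,\omega) \simeq k$ attached to the simple roots. Put $\delta_G = \dim \Bun_G$ and $\delta_N = \dim \Bun_N$.

The exponential D-module $\WW_\vac = e^\psi[2\delta_N]$ generates a full subcategory $\Whit_\psi \simeq \Vect$ of $\DMod(\Bun_N)$, and $\Poinc_!$ is the restriction of $\pi_!$ to this subcategory. Let $\Av_*$ be the right adjoint to the inclusion of $\Whit_{-\psi}$, and put
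\[
\coeff_* = \Av_* \cdot \pi^! : \DMod(\Bun_G) \to \Whit_{-\psi}.
\]
The pairing $\Gamma(\Bun_N, - \shimes -)$ identifies $\Whit_{-\psi}^\vee$ with $\Whit_\psi$. We will prove the following, which is the main theorem of \cite{Lin} (Theorem 1.1.6 there).

\begin{theorem}
\label{thm:main}
The square
\[
\begin{tikzcd}[column sep=large]
\Whit_{-\psi}^\vee \arrow[d, "{\coeff_*^\vee [2\delta_G]}"'] \arrow[r, "\sim"] & \Whit_\psi \arrow[d, "\Poinc_!"] \\
\DMod(\Bun_G)^\vee \arrow[r, "\PsId_!"] & \DMod(\Bun_G)
\end{tikzcd}
\]
commutes canonically.
\end{theorem}

\subsection{Version over the Ran space}

\subsubsection{} The four arrows of this square have Hecke-linear versions over the Ran space \cite[\S1.2]{Lin}, and the theorem extends to them formally.

\begin{corollary}
\label{cor:Ran}
There is a canonical isomorphism
\[
\Poinc_! \simeq \PsId_! \cdot \coeff_*^\vee\,[2\delta_G]
\]
of $\Rep(\LG)_\Ran$-linear functors $\Whit(G)_\Ran \to \DMod(\Bun_G \times \Ran)$.
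\end{corollary}

\subsubsection{} Lin's variant over the Ran space \cite[Theorem 1.2.5]{Lin} carries one further structure: his isomorphism is linear over the whole derived Satake category $\Sph_{G,\Ran}$. We do not construct this refinement, and we do not compare our isomorphism with his.

\subsection{Outline of the proof}

\subsubsection{} Let $S$ be a smooth algebraic stack, regarded as a space of parameters. We write $\Gamma(Y,-)$ and $\Gamma_c(Y,-)$ for the $*$- and $!$-direct images along $Y \times S \to S$, and we usually omit the factor $S$ from spaces and maps. For a holonomic complex $\FF$ on $\Bun_G \times S$, put
\begin{equation}
\label{eqn:C}
\begin{split}
C_!(\FF) &= \Gamma_c(\Bun_N, e^\psi \otimes \pi^* \FF)\,[2\delta_N], \\
C_*(\FF) &= \Gamma(\Bun_N, e^\psi \otimes \pi^! \FF)\,[2\delta_G].
\end{split}
\end{equation}
When $S = \Bun_G$, the two circuits of Theorem \ref{thm:main} send $\WW_\vac$ to $C_!(\KK)$ and $C_*(\KK)$.

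\subsubsection{} Let $\fc = \mathrm{Spec}\, k[\fg]^G$, and let $\Hitch = H^0(X, \fc_\omega)$ be the Hitchin base. We identify $\fg^*$ with $\fg$ by an invariant form, and write $\chi : T^*\Bun_G \to \Hitch$ for the Hitchin map. The proof rests on two independent statements.

\begin{theorem}
\label{thm:micro}
To every regular holonomic complex $\FF$ on $\Bun_G \times S$ one can canonically attach a holonomic complex $\mu(\FF)$ on $\Hitch \times S$ with the following properties.
\begin{itemize}
\item[(i)] There are canonical isomorphisms
\[
C_!(\FF) \simeq \Gamma_c(\Hitch, \mu(\FF)), \qquad C_*(\FF) \simeq \Gamma(\Hitch, \mu(\FF)).
\]
\item[(ii)] If $(a,s)$ lies in the support of $\mu(\FF)$, then the singular support $\Sing(\FF)$ contains a covector $(\xi, 0)$ at $(P_0, s)$ with $\chi(\xi) = a$.
\end{itemize}
\end{theorem}

\begin{proposition}
\label{prop:SS}
Every covector $(\xi_1, \xi_2)$ in $\Sing(\KK)$ satisfies $\chi(\xi_1) = \chi(-\xi_2)$.
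\end{proposition}

\subsubsection{} Together these say that $\mu(\KK)$ is supported on $\{0\} \times \Bun_G$. Its two direct images therefore agree, and this is Theorem \ref{thm:main}.

Proposition \ref{prop:SS} is proved in \S\ref{sec:SS}. The sheaf $\mu(\FF)$ is made in two steps. In \S\ref{sec:Sp} we specialize $\FF$ to the tangent space at $P_0$, and deduce from Braden's theorem that $C_!$ and $C_*$ are unchanged. In \S\ref{sec:Four} we take the Fourier transform and restrict it to the Kostant slice.

\subsection{Comparison with earlier work}

\subsubsection{} The only other proof of Theorem \ref{thm:main} that we know is the original one \cite{Lin}. It builds a comparison map from the Vinberg degeneration and shows that the cone is both Eisenstein and cuspidal. Cuspidality is proved by induction on Levi subgroups, using Drinfeld compactifications, Zastava spaces, Jacquet functors and Hecke operators over the Ran space. None of these enter our proof of Theorem \ref{thm:main}, and no result of \cite{Lin} is used in it.

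\subsubsection{} The idea that the Whittaker coefficient is a microstalk at the Kostant slice is not ours; \cite{FR} attributes it to Drinfeld and Nadler. F\ae rgeman and Raskin \cite{FR} compare the $!$- and $*$-coefficients of sheaves with nilpotent singular support, using Lin's theorem. The closest predecessor of this paper is \cite{NT}, where Nadler and Taylor prove the microstalk formula for such sheaves by a topological argument. We borrow from them, and from \cite{DG2}, the hyperbolic $\Gm$-action on a chart at $P_0$. F\ae rgeman and Kj\ae rsgaard \cite{FK} extend the formula to nilpotent sheaves over a family of curves. The argument of \S\ref{sec:Sp} is a variation on the fact that hyperbolic localization commutes with nearby cycles \cite{Ri}.

These microstalk formulas do not apply to $\KK$, whose restrictions to the slices $\Bun_G \times \{s\}$ are generally not nilpotent. What we add is that nilpotence is needed only for the covectors $(\xi,0)$, and that $\KK$ satisfies this weaker condition.

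\subsection{Conventions}

\subsubsection{} A \emph{sheaf} is a complex of D-modules that has bounded holonomic cohomology on every smooth chart of finite type. The symbol $\otimes$ denotes the $*$-tensor product. For a function $\phi$, the exponential connection $e^\phi$ is placed in the same degree as the constant sheaf. We take non-representable direct images only along maps with unipotent stabilizers. These preserve sheaves, commute with colimits and satisfy base change. Results on algebraic D-modules that we quote over $\mathbf{C}$ hold over $k$ by the Lefschetz principle.

\section{The singular support of the kernel}
\label{sec:SS}

This section proves Proposition \ref{prop:SS}. The only property of the Hitchin map that matters is its invariance under change of level structure.

\subsection{Reminders on level structures}

\subsubsection{}
\label{sss:level}
Let $\UU \subset \Bun_G$ be a quasi-compact open substack and $D$ an effective divisor. Let $E$ classify bundles $P \in \UU$ together with an isomorphism $P|_D \simeq P_0|_D$. Then $E \to \UU$ is a torsor for the affine algebraic group $H = \mathrm{Aut}(P_0|_D)$. We take $\deg D$ large, so that $E$ is a smooth quasi-projective scheme.

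A covector on $E$ is a Higgs field in $H^0(X, \fg_P \otimes \omega(D))$, so the Hitchin map extends to
\[
\chi : T^*E \to H^0(X, \fc_{\omega(D)}).
\]
This map is $H$-invariant, because $H$ changes neither the bundle nor the Higgs field.

\subsection{A generality on direct images}

\begin{lemma}
\label{lem:push}
Let $Y$ be a smooth variety and $\Lambda \subset T^*Y$ a closed conical subset. Let $\GG$ be a regular holonomic sheaf on $Y \times \AA^r$ with $\Sing(\GG) \subset \Lambda \times T^*\AA^r$. Then $\Sing(\pr_{Y,!}\, \GG) \subset \Lambda$.
\end{lemma}

\subsubsection{Proof} We use a theorem of Ginzburg \cite[Theorem 3.2]{Gi}; compare \cite[Theorem 6.3.1]{KS}. Let $g$ be a function on a smooth variety, $j$ the inclusion of $\{g \neq 0\}$, and $\MM$ a regular holonomic module on $\{g \neq 0\}$. The theorem says that the characteristic cycle of $j_*\MM$ is the limit, as $c \to 0$, of the translates by $c \cdot d\log g$ of the characteristic cycle of $\MM$. In particular, $\Sing(j_*\MM)$ lies in the closure of
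\[
\{\zeta + c \cdot d\log g \;:\; \zeta \in \Sing(\MM),\ c \in k\}.
\]
By Verdier duality, so does $\Sing(j_!\MM)$.

Apply this to $j : Y \times \AA^r \hookrightarrow Y \times \PP^r$ and the cohomology modules of $\GG$, taking for $g$ a local equation of the hyperplane at infinity. Since $d\log g$ has no component along $Y$, we get
\[
\Sing(j_!\GG) \subset \Lambda \times T^*\PP^r.
\]
The projection $Y \times \PP^r \to Y$ is proper. So a covector $\zeta$ can lie in the singular support of the direct image only if $(\zeta, 0)$ lies in $\Sing(j_!\GG)$ at some point of $\PP^r$ \cite[Proposition 5.4.4]{KS}. This forces $\zeta \in \Lambda$. \qed

\subsection{Proof of Proposition \ref{prop:SS}}

\subsubsection{} Any point of $\Bun_G \times \Bun_G$ lies in some $\UU \times \UU$ as in \S\ref{sss:level}. Choose a closed embedding of varieties $H \subset \AA^r$, and consider the closed embedding
\[
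\gamma : H \times E \hookrightarrow E \times E \times \AA^r, \qquad (h,y) \mapsto (y, hy, h).
\]
By base change, the pullback of $\KK$ to $E \times E$ is $\pr_{E \times E, !}\, \gamma_! k$. In particular, $\KK$ is regular holonomic.

\subsubsection{} The singular support of $\gamma_! k$ is the conormal bundle of $\gamma$. A conormal covector $(\xi_1, \xi_2, \eta)$ at $(y,hy,h)$ kills $(v, hv, 0)$ for all $v \in T_yE$. Hence $-\xi_2 = h \cdot \xi_1$, and $(\xi_1,\xi_2)$ lies in the closed conical set
\[
\Lambda = \{\chi(\xi_1) = \chi(-\xi_2)\} \subset T^*(E \times E).
\]
Now apply Lemma \ref{lem:push}. \qed

\section{Specialization to the tangent space}
\label{sec:Sp}

Here we replace $\Bun_G$ and $\Bun_N$ by their tangent spaces at $P_0$, and show that the functors (\ref{eqn:C}) are unaffected.

\subsection{Definition of the specialization}

\subsubsection{Notation} Let $\fg = \bigoplus \fg_n$ be the grading by $\rhov$. Let $G_\omega$ and $N_\omega$ be the twists of $G$ and $N$ by $P_0$. Then $\Bun_G$ and $\Bun_N$ classify torsors for these group schemes, with $P_0$ as the trivial torsor. Put
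\begin{align*}
R &= H^0(X, G_\omega), & V &= \textstyle\bigoplus_{n} \fg_n \otimes H^1(X, \omega^n), \\
U &= H^0(X, N_\omega), & V^+ &= \textstyle\bigoplus_{n > 0} \fg_n \otimes H^1(X, \omega^n).
\end{align*}
The group $U$ is unipotent, and
\begin{equation}
\label{eqn:dim}
\delta_G = \dim V - \dim R, \qquad \delta_N = \dim V^+ - \dim U.
\end{equation}

Let $c \in \Gm$ act on $\Bun_N$ through conjugation by $2\rhov(c)$. Then $\psi(c \cdot z) = c^2\psi(z)$. The map $\pi$ is canonically $\Gm$-invariant, since this conjugation is inner on $G_\omega$.

\subsubsection{The deformation} For a smooth stack $Y$ with a smooth locally closed substack, let $\widetilde{Y} \to \AA^1$ denote the deformation to the normal bundle, pulled back along $t \mapsto t^2$. It is smooth over $\AA^1$, it equals $Y \times \Gm$ where $t \neq 0$, and its special fiber is the normal bundle. (The construction commutes with smooth base change, so it makes sense for stacks.)

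Apply this to the substacks $\BB R \subset \Bun_G$ and $\BB U \subset \Bun_N$ defined by $P_0$. As $\psi$ vanishes on $\BB U$, we obtain maps
\[
\AA^1 \xleftarrow{\ \psi/t^2\ } \Bunt_N \xrightarrow{\ \widetilde{\pi}\ } \Bunt_G,
\]
whose restrictions to $t = 0$ are
\[
\AA^1 \xleftarrow{\ d\psi\ } V^+/U \xrightarrow{\ \pi_0\ } V/R.
\]
For a sheaf $\GG$ on $V/R \times S$, define $C_!^\lin(\GG)$ and $C_*^\lin(\GG)$ by the formulas (\ref{eqn:C}), with $V^+/U$, $d\psi$ and $\pi_0$ in place of $\Bun_N$, $\psi$ and $\pi$.

\subsubsection{Nearby cycles} For any stack over $\AA^1$, write $i$ for the inclusion of the special fiber and $j$ for its complement. Let $\LL_m$ be the unipotent local system on $\Gm$ spanned by $1, \log t, \dots, \log^{m-1} t$. Following \cite{Be}, the unipotent nearby cycles of $\GG$ are
\[
\Psi(\GG) = \colim_m i^* j_* (\GG \otimes \LL_m) \simeq \colim_m i^! j_! (\GG \otimes \LL_m)[1].
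\]
They send a constant family $\GG_0 \boxtimes k_{\Gm}$ on a product with $\AA^1$ to $\GG_0$.

For a regular holonomic sheaf $\FF$ on $\Bun_G \times S$, we take nearby cycles on $\Bunt_G \times S$ and put
\[
\Sp(\FF) = \Psi(\FF \boxtimes k_{\Gm}).
\]
This sheaf on $V/R \times S$ is the direct summand of Verdier's specialization \cite{Ve} on which the square of the monodromy is unipotent. The functor $\Sp$ is t-exact, and it commutes with smooth pullback and Verdier duality.

\begin{proposition}
\label{prop:Sp}
There are canonical isomorphisms
\[
C_!(\FF) \simeq C_!^\lin(\Sp\, \FF), \qquad C_*(\FF) \simeq C_*^\lin(\Sp\, \FF).
\]
\end{proposition}

\subsubsection{} Let $p : \Bunt_N \to \AA^1$ be the structure map. The family version of $C_*$ is the functor
\[
\Ct(\GG) = p_*\left( e^{\psi/t^2} \otimes \widetilde{\pi}^!\, \GG \right)[2\delta_G]
\]
from sheaves on $\Bunt_G \times S$ to sheaves on $\AA^1 \times S$. We will deduce the proposition from the following vanishing, whose proof occupies \S\ref{ss:vanishing}.

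\begin{lemma}
\label{lem:vanishing}
We have $i^*\, \Ct\big(j_!(\FF \boxtimes k_{\Gm})\big) = 0$.
\end{lemma}

\subsubsection{Proof of Proposition \ref{prop:Sp}} The automorphism $(z,t) \mapsto (t \cdot z, t)$ of $\Bun_N \times \Gm$ commutes with $\widetilde{\pi}$ and pulls $\psi/t^2$ back to $\psi$. So over $t \neq 0$, the functor $\Ct$ sends $\FF \boxtimes \LL_m$ to $C_*(\FF) \boxtimes \LL_m$. Since $\LL_m$ is an iterated extension of constant sheaves, Lemma \ref{lem:vanishing} gives
\[
\Ct\big(j_!(\FF \boxtimes \LL_m)\big) \simeq j_!\big(C_*(\FF) \boxtimes \LL_m\big).
\]
By base change we have $C_*^\lin \cdot i^! \simeq i^! \cdot \Ct$, and $C_*^\lin$ commutes with colimits. Therefore
\begin{align*}
C_*^\lin(\Sp\, \FF)
&\simeq \colim_m i^!\, \Ct\big(j_!(\FF \boxtimes \LL_m)\big)[1] \\
&\simeq \colim_m i^! j_! \big(C_*(\FF) \boxtimes \LL_m\big)[1] \simeq C_*(\FF).
\end{align*}
The same argument applies to $-\psi$, and the isomorphism for $C_!$ is its Verdier dual. \qed

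\subsection{Proof of Lemma \ref{lem:vanishing}}
\label{ss:vanishing}

\subsubsection{Braden's theorem} Let $\Gm$ act on a scheme $Y$ of finite type, with fixed locus $Y^0$. The attractor $Y^+$ and the repeller $Y^-$ consist of the points having a limit as $c \to 0$ and as $c \to \infty$, respectively. They come with maps $a^\pm : Y^\pm \to Y$ and $q^\pm : Y^\pm \to Y^0$. Braden's theorem \cite{Br}, \cite[Theorem 3.1.6]{DG1} states that
\begin{equation}
\label{eqn:Braden}
q^+_* (a^+)^!\, \GG \simeq q^-_! (a^-)^*\, \GG
\end{equation}
for every $\Gm$-equivariant sheaf $\GG$ on $Y$. For the dilation action on $\AA^1 \times S$, this is the contraction principle $\Gamma(\AA^1, \GG) \simeq i^*\GG$.

The lemma is smooth-local on $S$, so we assume that $S$ is a scheme of finite type, with trivial action.

\subsubsection{Step one: a chart} Take $E$ as in \S\ref{sss:level}, with $P_0 \in \UU$. Conjugation by $2\rhov$ gives a $\Gm$-action on $E$ for which $E \to \Bun_G$ is invariant. It fixes the tautological point $y_0$ over $P_0$. The tangent space there is
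\[
V_D = \textstyle\bigoplus_n V_{D,n}, \qquad V_{D,n} = \fg_n \otimes H^1(X, \omega^n(-D)),
\]
and $\Gm$ acts on $V_{D,n}$ with weight $2n$. By Sumihiro's theorem, $y_0$ has a $\Gm$-stable affine open neighborhood $E_G \subset E$.

Let $E_N$ classify $N_\omega$-torsors trivialized over $D$. We may assume that $H^0(X, \fg_n \otimes \omega^n(-D)) = 0$ for all $n$. Filtering $N$ by height then presents $E_N$ as a tower of affine bundles, equivariantly isomorphic to
\[
V_D^+ = \textstyle\bigoplus_{n>0} V_{D,n}.
\]
Thus $\Gm$ contracts $E_N$ to its origin, so induction of torsors gives a map $E_N \to E_G$. This map is injective on the tangent space at the origin. It is therefore a closed embedding, by the graded Nakayama lemma.

\subsubsection{Step two: the attractor and the repeller} Deform $E_N$ and $E_G$ along the point $y_0$. We obtain smooth affine varieties $\Et_N \subset \Et_G$ with special fibers $V_D^+ \subset V_D$. The action
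\[
c \cdot (y, t) = (c \cdot y,\, ct)
\]
extends over $t = 0$, where it has weight $2n - 2$ on $V_{D,n}$. We record three facts.
\begin{itemize}
\item[(a)] The repeller of $\Et_G$ lies in the special fiber, because $t$ has weight one. In particular, the fixed locus is $V_{D,1}$.
\item[(b)] The attractor of $\Et_G$ is $\Et_N$. Indeed, the attractor is an affine bundle over $V_{D,1}$ by the theorem of Bia\l ynicki-Birula. So it is smooth and connected, and counting nonnegative weights shows that its dimension is $\dim V_D^+ + 1$. It contains the closed subvariety $\Et_N \simeq V_D^+ \times \AA^1$, which has the same dimension.
\item[(c)] The function $\psi/t^2$ on $\Et_N$ is $\Gm$-invariant. Hence it is the pullback along $q^+$ of a function $\phi$ on $V_{D,1}$.
\end{itemize}

\subsubsection{Step three: passage to the chart} We have a commutative square
\[
\begin{tikzcd}
\Et_N \arrow[r, hook, "a^+"] \arrow[d, "u_N"'] & \Et_G \arrow[d, "u_G"] \\
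\Bunt_N \arrow[r, "\widetilde{\pi}"] & \Bunt_G
\end{tikzcd}
\]
of smooth stacks over $\AA^1$. The vertical maps are smooth, as one checks over each point of $\AA^1$; at $t = 0$ this is the surjectivity of $V_D \to V$ and $V_D^+ \to V^+$.

The fibers of $u_N$ are affine spaces. For $t \neq 0$ they are copies of $H^0(D, N_\omega)$, and for $t = 0$ they are copies of $U \times \ker(V_D^+ \to V^+)$. So the counit $u_{N,!}\, u_N^! \to \id$ is an isomorphism on stalks, and dually $u_{N,*}\, u_N^* \simeq \id$.

Put $\GG = u_G^!\, j_!(\FF \boxtimes k_{\Gm})$. We conclude that $\Ct(j_!(\FF \boxtimes k_{\Gm}))$ is a shift of the direct image of
\[
e^{\psi/t^2} \otimes (a^+)^!\, \GG
\]
along $t : \Et_N \to \AA^1$. Since $u_G$ is smooth, $\GG$ is $!$-extended from $t \neq 0$. Since $E_G \to \Bun_G$ is invariant, $\GG$ is $\Gm$-equivariant.

\subsubsection{End of the proof} The direct image in question is equivariant for dilation. By the contraction principle, its $*$-restriction to $t = 0$ is
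\begin{align*}
\Gamma\left( \Et_N,\, e^{\psi/t^2} \otimes (a^+)^!\, \GG \right)
&\simeq \Gamma\left( V_{D,1},\, e^{\phi} \otimes q^+_* (a^+)^!\, \GG \right) \\
&\simeq \Gamma\left( V_{D,1},\, e^{\phi} \otimes q^-_! (a^-)^*\, \GG \right).
\end{align*}
Here we used (b) and (c), and then (\ref{eqn:Braden}). Finally $(a^-)^*\GG = 0$, by (a). \qed

\section{The Fourier transform}
\label{sec:Four}

We now compute $C_!^\lin$ and $C_*^\lin$ in terms of the Fourier transform, and bound the support of the result.

\subsection{The Kostant slice}

\subsubsection{} By Serre duality,
\[
V^* = \textstyle\bigoplus_n \fg_n \otimes H^0(X, \omega^{n+1})
\]
is the space of Higgs fields on $P_0$. Let $\Sigma \subset V^*$ be the affine subspace of linear forms whose restriction to $V^+$ is $d\psi$. Explicitly,
\[
\Sigma = f + \textstyle\bigoplus_{n \geq 0} \fg_n \otimes H^0(X, \omega^{n+1}),
\]
where $f \in \fg_{-1}$ is a principal nilpotent element. The group $U$ preserves $\Sigma$. The next lemma is standard; compare \cite[\S3.1.14]{BD}.

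\begin{lemma}
\label{lem:Kostant}
The Hitchin map identifies the stack $\Sigma/U$ with the scheme $\Hitch$. The resulting map $\kappa : \Hitch \to V^*/R$ is smooth.
\end{lemma}

\subsubsection{Proof} Let $\fg^e$ be the centralizer of $e$ in the principal triple $(e, 2\rhov, f)$. By Kostant's theorems \cite{Ko1,Ko2}, the action map and the characteristic polynomial map
\[
N \times (f + \fg^e) \to f + \fb, \qquad f + \fg^e \to \fc
\]
are isomorphisms. They are $\Gm$-equivariant when $c$ acts on $\fg$ by $c \cdot \mathrm{Ad}_{\rhov(c)}$ and on $N$ by conjugation by $\rhov(c)$. Twisting by $\omega$ and taking global sections gives $\Sigma \simeq U \times \Hitch$.

For smoothness, we must show that $[\xi, \mathrm{Lie}\, R]$ surjects onto
\[
V^*/T_\xi\Sigma = \textstyle\bigoplus_{n < 0} \fg_n \otimes H^0(X, \omega^{n+1})
\]
for each $\xi \in \Sigma$. The operator $\ad_\xi$ sends the summand $\fg_{n+1} \otimes H^0(X, \omega^{n+1})$ of $\mathrm{Lie}\, R$ into degrees $\geq n$. Its component in degree $n$ is $\ad_f \otimes \id$, which is surjective for $n < 0$ by the representation theory of $\mathfrak{sl}_2$. Descending induction on $n$ finishes the proof. \qed

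\subsubsection{Example} Let $G = \mathrm{SL}_2$, and let $X$ have genus at least two. Then $\Sigma$ consists of the matrices
$\left(\begin{smallmatrix} x & y \\ 1 & -x \end{smallmatrix}\right)$
with $x \in H^0(X,\omega)$ and $y \in H^0(X,\omega^2)$. The group $U = H^0(X,\omega)$ translates $x$, and the quotient map to $\Hitch = H^0(X, \omega^2)$ is $x^2 + y$.

\subsection{The linear computation}

\subsubsection{Reminders on the Fourier transform} Let $p_1$ and $p_2$ be the projections from $(V \times V^*)/R$ to $V/R$ and $V^*/R$, and write $e^{\langle v, \xi \rangle}$ for the exponential of the pairing. For a sheaf $\GG$ on $V/R \times S$, put
\begin{equation}
\label{eqn:Four}
\Four(\GG) = p_{2,!}\left( e^{\langle v, \xi \rangle} \otimes p_1^*\, \GG \right) \overset{\sim}{\longrightarrow} p_{2,*}\left( e^{\langle v, \xi \rangle} \otimes p_1^*\, \GG \right).
\end{equation}
We use two classical facts, valid for any vector bundle \cite{KL}. First, the map in (\ref{eqn:Four}), which forgets supports, is an isomorphism. Second, $\Four$ is locally given, up to shift, by the usual automorphism of the Weyl algebra. Thus it is t-exact up to shift, and it turns constant coefficient operators along the fibers into multiplication by polynomials.

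\begin{proposition}
\label{prop:Four}
Let $d = \dim V - \dim U$. There are canonical isomorphisms
\begin{align*}
C_!^\lin(\GG) &\simeq \Gamma_c(\Hitch, \kappa^* \Four\, \GG)[2d], \\
C_*^\lin(\GG) &\simeq \Gamma(\Hitch, \kappa^* \Four\, \GG)[2d].
\end{align*}
\end{proposition}

\subsubsection{Proof} Consider the diagram
\[
\begin{tikzcd}
& (V \times \Sigma)/U \arrow[r, "b"] \arrow[d, "q"] & \Sigma/U \simeq \Hitch \\
V^+/U \arrow[r, hook, "\iota"] & V/U \arrow[r, "r"] & V/R
\end{tikzcd}
\]
in which $r \cdot \iota = \pi_0$ and $b$ is the base change of $p_2$ along $\kappa$. Since $\kappa$ is smooth, base change applies to both terms of (\ref{eqn:Four}). Writing $\GG' = r^*\GG$, we get
\[
\kappa^* \Four(\GG) \simeq b_!\left( e^{\langle v, \xi \rangle} \otimes q^* \GG' \right) \simeq b_*\left( e^{\langle v, \xi \rangle} \otimes q^* \GG' \right).
\]

We integrate along $q$ first. Its fibers are copies of the affine space $\Sigma$, whose dimension is $\sigma = \dim V - \dim V^+$. The function $\langle v, - \rangle$ on $\Sigma$ is the constant $d\psi(v)$ when $v \in V^+$. Otherwise it is a nonconstant affine function, and its exponential has no cohomology. This gives the first of the formulas
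\begin{align*}
q_!\left( e^{\langle v, \xi \rangle} \otimes q^* \GG' \right) &\simeq \iota_!\left( e^{d\psi} \otimes \iota^* \GG' \right)[-2\sigma], \\
q_*\left( e^{\langle v, \xi \rangle} \otimes q^* \GG' \right) &\simeq \iota_*\left( e^{d\psi} \otimes \iota^! \GG' \right).
\end{align*}
The second follows from it by Verdier duality, because $q^! = q^*[2\sigma]$.

The map $r$ is smooth of relative dimension $\tau = \dim R - \dim U$, so $\iota^!\GG' = \pi_0^!\GG[-2\tau]$. Hence
\begin{align*}
\Gamma_c(\Hitch, \kappa^* \Four\, \GG) &\simeq \Gamma_c(V^+/U,\, e^{d\psi} \otimes \pi_0^*\, \GG)[-2\sigma], \\
\Gamma(\Hitch, \kappa^* \Four\, \GG) &\simeq \Gamma(V^+/U,\, e^{d\psi} \otimes \pi_0^!\, \GG)[-2\tau].
\end{align*}
By (\ref{eqn:dim}), we have $d - \sigma = \delta_N$ and $d - \tau = \delta_G$. These are the shifts in (\ref{eqn:C}). \qed

\subsection{A support estimate}

\begin{lemma}
\label{lem:support}
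Let $\FF$ be a regular holonomic sheaf on $\Bun_G \times S$. If $(\xi, s)$ lies in the support of $\Four(\Sp\, \FF)$, then the covector $(\xi, 0)$ at $(P_0,s)$ lies in $\Sing(\FF)$.
\end{lemma}

\subsubsection{Proof} The covectors $(\xi,0)$ form the conormal bundle of $\BB R \times S$. So the lemma is an instance of the principle that microlocalization is supported in the singular support \cite[Corollary 5.4.10]{KS}. We recall the argument for D-modules.

By passing to a chart and using t-exactness, we reduce to a regular holonomic module $\MM$ on a smooth affine variety $Y$, specialized along a smooth closed subvariety $O$. Verdier's specialization is then $\gr\, \MM$, the associated graded of the Kashiwara--Malgrange filtration along $O$; see \cite{Ka, CDS}.

Let $\zeta \in T^*_O Y$ lie outside $\Sing(\MM)$, and let $u \in \MM$. Then $u$ is killed by a differential operator $Q$, of some order $n$, whose principal symbol is nonzero at $\zeta$. In local coordinates with $O = \{x = 0\}$, write
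\[
Q = \textstyle\sum_{|\alpha| + |\beta| \leq n} a_{\alpha\beta}(x,y)\, \partial_x^\alpha \partial_y^\beta.
\]
The Kashiwara--Malgrange filtration gives $x$, $\partial_x$ and $\partial_y$ the degrees $-1$, $1$ and $0$. So $Q$ has degree $n$, and its leading part is
\[
\textstyle\sum_{|\alpha| = n} a_{\alpha 0}(0,y)\, \partial_x^\alpha.
\]
This operator kills the class of $u$ in $\gr\, \MM$. Up to sign, its Fourier transform is the restriction of the principal symbol of $Q$ to $T^*_O Y$. Thus $\Four(\gr\, \MM)$ is spanned by sections each of which is killed by a function that is nonzero at $\zeta$. It follows that $\zeta$ lies outside the support of this module and of its direct summands. \qed

\section{Proof of the main theorem}

It remains to assemble the preceding results.

\subsection{Proof of Theorem \ref{thm:micro}}

\subsubsection{} Define
\[
\mu(\FF) = \kappa^* \Four(\Sp\, \FF)\,[2d].
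\]
Property (i) is the composite of Propositions \ref{prop:Sp} and \ref{prop:Four}. Property (ii) follows from Lemma \ref{lem:support}, since $\chi \cdot \kappa = \id$.

These constructions involve no auxiliary choices. Charts were used only to verify vanishing statements, and the invariant form on $\fg$ only to describe $V^*$ and $\Sigma$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The two circuits} Both circuits are continuous functors out of $\Whit_\psi \simeq \Vect$, so it is enough to compare their values on $\WW_\vac$. Take $S = \Bun_G$.

By base change, $(\pi \times \id)^*\KK$ is the $!$-direct image of the constant sheaf along the graph of $\pi$. The projection formula gives
\[
C_!(\KK) \simeq \pi_!\, e^\psi[2\delta_N] = \Poinc_!(\WW_\vac).
\]

For the other circuit, note that
\[
\Gamma(\Bun_N, \GG \shimes \WW_\vac) \simeq \Gamma(\Bun_N, e^\psi \otimes \GG) \simeq \Hom(e^{-\psi}, \GG),
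\]
and that the last expression is unchanged when $\GG$ is replaced by $\Av_*\GG$. So $\coeff_*^\vee(\WW_\vac)$ is the functional $\Gamma(\Bun_N, e^\psi \otimes \pi^!(-))$. Applying this functional to the first variable of $\KK$ gives
\[
\PsId_! \cdot \coeff_*^\vee(\WW_\vac)[2\delta_G] \simeq C_*(\KK).
\]

\subsubsection{End of the proof} By Proposition \ref{prop:SS}, every covector $(\xi, 0)$ in $\Sing(\KK)$ has $\chi(\xi) = 0$. By Theorem \ref{thm:micro}(ii), the sheaf $\mu(\KK)$ is therefore supported on $\{0\} \times \Bun_G$. This support is proper over $\Bun_G$, so forgetting supports is an isomorphism
\[
C_!(\KK) \simeq \Gamma_c(\Hitch, \mu(\KK)) \overset{\sim}{\longrightarrow} \Gamma(\Hitch, \mu(\KK)) \simeq C_*(\KK). \qed
\]

\subsection{Proof of Corollary \ref{cor:Ran}}

\subsubsection{} By the geometric Casselman--Shalika equivalence \cite{FGV, Ra}, the category $\Whit(G)_\Ran$ is the free $\Rep(\LG)_\Ran$-module on its vacuum object. An isomorphism of linear functors out of it is therefore the same as an isomorphism between their values on this object.

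Over each power $X^I$, the vacuum object is the exterior product of $\WW_\vac$ with the dualizing sheaf of $X^I$, extended cleanly from $\Bun_N \times X^I$. So the two values are the exterior products of $C_!(\KK)$ and $C_*(\KK)$ with that dualizing sheaf, compatibly with $I$. They are identified by Theorem \ref{thm:main}. \qed

\end{document}
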